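# Navier–Stokes flows driven by point forces of arbitrary strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cannone and Karch constructed global solutions of the three-dimensional Navier–Stokes equations in the pseudomeasure space $\mathcal{PM}^2$ for small data and small singular forces, such as a small Dirac mass. We remove the smallness assumption for Dirac forces. For every $\mathbf b\in\mathbb R^3$, the fluid initially at rest and driven by $\mathbf b\,\delta_0$ has a global solution in their class, and $|u|\le C/|x|$. The initial velocity may also be any $(-1)$-homogeneous field that is smooth off the origin and axisymmetric without swirl about the direction of the force. We also construct stationary solutions with several large point forces, and we prove $1/|x|$ decay for a class of large stationary flows. The main tool is a scale-invariant a priori estimate derived from a positivity property of the Bernoulli function on the axis.

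## 1. Introduction

Consider
$$
\partial_tu-\Delta u+\operatorname{div}(u\otimes u)+\nabla p=F,\qquad \operatorname{div}u=0,\qquad u(0)=u_0\quad\text{in }\mathbb R^3 .
$$
Let $\mathcal{PM}^a$ be the space of tempered distributions with $\hat v\in L^1_{\rm loc}$ and $|\xi|^a\hat v\in L^\infty$. Let $\mathcal X=C_w([0,\infty);\mathcal{PM}^2)$ be the space of bounded $\mathcal{PM}^2$-valued functions that are continuous as distributions. As in [CK], a *solution* is a $u\in\mathcal X$ satisfying
$$
\hat u(\xi,t)=e^{-t|\xi|^2}\hat u_0(\xi)+\int_0^te^{-(t-s)|\xi|^2}\,\widehat{\mathbb P}(\xi)\big[\hat F-i\xi\cdot\widehat{u\otimes u}\,\big](\xi,s)\,ds, \tag{1.1}
$$
where $\mathbb P$ is the Leray projector.

### Previous results

The main theorem of Cannone and Karch [CK, Theorem 4.1] gives a solution when $\|u_0\|_{\mathcal{PM}^2}+\sup_t\|F(t)\|_{\mathcal{PM}^0}$ is small. Their Corollary 4.1 and Theorem 6.1 are the self-similar and stationary versions. Their motivating example is $F=\mathbf b\,\delta_0$.

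Later work on forces this singular keeps the smallness of the force. It covers:

- larger classes of forces and finer asymptotics [PP, CKPW];
- moving point forces [KZ];
- several stationary point forces [BP];
- stability of Landau's solutions [KP, LZZ, BW], including under large $L^2$ perturbations.

Jia and Šverák [JS1] removed smallness for self-similar initial data when $F=0$; see also [BT]. Those solutions have locally finite dissipation, which a Dirac force rules out.

For large point forces, the only solutions I know of in the literature are stationary and exactly homogeneous, such as Landau's explicit ones (see [Š]). The jet started from rest by a point force has been studied formally and numerically [SP, Ca]. To my knowledge, its existence had been proved only for small $|\mathbf b|$.

It is an open problem whether stationary solutions with finite Dirichlet integral that vanish at infinity decay like $1/|x|$. This is known for small solutions; see [KS, JS2]. For large axisymmetric solutions, weaker decay estimates are proved in [KTW, WY].

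### New results

Write $r=(x_1^2+x_2^2)^{1/2}$ and $z=x_3$. Call a vector field *swirl-free* if it has the form $v_r(r,z)e_r+v_z(r,z)e_3$. None of the following statements has a size restriction.

**Theorem 1.** *Let $b\in\mathbb R$. Let $u_0\in C^\infty(\mathbb R^3\setminus\{0\})$ be divergence-free, swirl-free and homogeneous of degree $-1$. Let $f\in C_c^\infty(\mathbb R^3)$ be swirl-free, and put*
$$F=b\,\delta_0e_3+t^{-3/2}f(x/\sqrt t).$$
*Then (1.1) has a self-similar solution $u=t^{-1/2}U(x/\sqrt t)\in\mathcal X$. It is smooth for $x\ne0$, $t>0$, and*
$$
|u(x,t)|\le \frac C{|x|},\qquad |u(x,t)-u_0(x)|\le \frac{C\,t^{3/4}}{|x|^{5/2}} . \tag{1.2}
$$
*If $b\neq0$, then $\limsup_{x\to0}|x|\,|u(x,t)|>0$ for every $t>0$.*

After a rotation, Theorem 1 covers $u_0=0$, $F=\mathbf b\,\delta_0$ for **every** $\mathbf b\in\mathbb R^3$. It also covers a Landau jet of any strength whose force is suddenly increased, decreased or reversed.

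**Theorem 2.** *Let $S=\{z_1e_3,\dots,z_ne_3\}$ with $n\geq1$, and let $b_1,\dots,b_n\ge0$. Let $f\in C_c^\infty(\mathbb R^3)$ be swirl-free with $e_\theta\cdot\operatorname{curl}f\ge0$. Then the stationary equations with force $\sum_j b_j\delta_{z_je_3}e_3+f$ have a distributional solution $U\in\mathcal{PM}^2$ on $\mathbb R^3$, and*
$$|\nabla^kU(x)|\le C_k\operatorname{dist}(x,S)^{-1-k}\qquad(k\ge0).$$

**Theorem 3.** *Let $U$ be a smooth swirl-free solution of the unforced stationary equations in $\{|x|>1\}$, with $U\in L^6$, $\nabla U\in L^2$ and zero flux through spheres. If $e_\theta\cdot\operatorname{curl}U$ does not change sign near infinity, then $|\nabla^kU|=O(|x|^{-1-k})$ as $|x|\to\infty$, for all $k\geq 0$.*

Theorems 1 and 2 replace smallness by structural assumptions in the existence statements of [CK]. I do not claim uniqueness or stability for large data. Nor do I identify the singularity with a Landau solution; that question is tied to Šverák's open rigidity conjecture [Š, SZ].

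### Method

The work done by a Dirac force is infinite, so the energy inequality cannot be used near the force. We instead test the vorticity equation with the solid angle seen from a point of the axis upstream of the force. The force then contributes a finite amount with the critical scaling (Lemma 1). The nonlinear term becomes a quadratic form with a positive kernel (Lemma 2).

The other tools are borrowed. The equation for $\omega_\theta/r$ is classical [UY], and its five-dimensional form is used, for example, in [KNSS]. The degree argument follows [JS1], and the cutoff of the data at large distances follows [BT]. Other monotone quantities for axisymmetric Euler flows appear in [CJ, CFQ].

## 2. The axisymmetric formulation

We regard a function of $(r,z)$ both as a function of $x\in\mathbb R^3$ and as a function of $X=(y,z)\in\mathbb R^4\times\mathbb R$, with $r=|y|$. We call such functions, and the corresponding sets, *invariant*. Smoothness means the same in both settings, namely smoothness of the even extension in $r$. Put
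$$
\Delta_5=\partial_r^2+\tfrac3r\partial_r+\partial_z^2,\qquad \Delta_*=\partial_r^2-\tfrac1r\partial_r+\partial_z^2,\qquad G(X)=\frac1{8\pi^2|X|^3}.
$$
Then $G$ is the fundamental solution of $-\Delta_5$, and $dX=\pi r^2dx$ on invariant functions.

Convolutions are taken in $\mathbb R^5$, and norms $\|\cdot\|_p$ are taken in $\mathbb R^3$. We write $s_-=\max(-s,0)$ and $\langle X\rangle=(1+|X|^2)^{1/2}$. Fix a smooth, radial, nonincreasing cutoff $\chi$ equal to $1$ on $B_1$ and supported in $B_2$. Set $\chi_L=\chi(\cdot/L)$.

Let $x^\perp=re_\theta$. For invariant $\phi$ define
$$
U=\mathbf u[\phi]:=\operatorname{curl}(\phi x^\perp)=-r\partial_z\phi\,e_r+(2\phi+r\partial_r\phi)e_3,\qquad \eta=-\Delta_5\phi .
$$
Then $\operatorname{curl}U=\eta x^\perp$ and $|U|\le2|\phi|+r|\nabla\phi|$.

Conversely, consider a smooth, divergence-free, swirl-free field on $\mathbb R^3$, or on $\{|x|>R\}$ with zero flux through spheres. It has a Stokes stream function vanishing on the axis. Writing that function as $r^2\phi$ gives $U=\mathbf u[\phi]$. The potential $\phi$ is smooth, because
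$$
\phi(r,z)=\int_0^1sU_z(sr,z)\,ds \tag{2.1}
$$
whenever the segment of integration lies in the domain.

For $\kappa\in[0,1]$ put
$$\mathcal N(U)=-\Delta U-\tfrac\kappa2(U+x\cdot\nabla U)+\operatorname{div}(U\otimes U).$$
Stationary solutions correspond to $\kappa=0$ and self-similar profiles to $\kappa=1$. A smooth swirl-free force $\mathfrak f$ has $\operatorname{curl}\mathfrak f=gx^\perp$ with $g$ smooth and invariant. The equation $\operatorname{curl}(\mathcal N(U)-\mathfrak f)=0$ is equivalent to
$$
\mathcal A\eta:=-\Delta_5\eta+\big(U-\tfrac\kappa2x\big)\cdot\nabla\eta-\tfrac{3\kappa}2\eta=g. \tag{2.2}
$$
This is a regular elliptic equation in $\mathbb R^5$. There $U$ is replaced by the vector $(-y\,\partial_z\phi,\ 2\phi+y\cdot\nabla_y\phi)$, which has the same length.

In $\mathbb R^3$, the last two terms of $\mathcal A\eta$ equal $\operatorname{div}((U-\frac\kappa2x)\eta)$. Let $h$ be smooth, invariant and compactly supported, and let $\beta$ be smooth. The chain rule and integration by parts give
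$$
\begin{aligned}
&\int\beta''(\eta)|\nabla\eta|^2h\,dx+4\pi\int_{\mathbb R}\beta(\eta)h\big|_{r=0}\,dz\\
&\quad=\int\beta(\eta)\Big(\Delta_*h+(U-\tfrac\kappa2x)\cdot\nabla h\Big)dx+\int\Big(\beta'(\eta)g+\tfrac{3\kappa}2\big(\eta\beta'(\eta)-\beta(\eta)\big)\Big)h\,dx .
\end{aligned}\tag{2.3}
$$
The axis term comes from the part $\frac2r\partial_r$ of $\Delta_5=\Delta+\frac2r\partial_r$. By approximation, (2.3) also holds for $\beta(s)=s_-^2/2$.

Call a smooth invariant $\phi$ on $\mathbb R^5$ *admissible* if $\phi\to0$ at infinity and $\eta\in L^2\cap L^\infty(\mathbb R^5)$. Since $G\in L^{6/5}(B_1)\cap L^2(B_1^c)$, the function $G*\eta$ also tends to zero at infinity. Hence $\phi=G*\eta$.

To regularize the Dirac mass, fix a smooth, radial, nonincreasing $\mu\ge0$ supported in $B_1\subset\mathbb R^3$ with $\int\mu\,dx=1$. Put $\mu_\varepsilon=\varepsilon^{-3}\mu(\cdot/\varepsilon)$. Then $\operatorname{curl}(\mu_\varepsilon e_3)=\gamma_\varepsilon x^\perp$, where
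$$
\gamma_\varepsilon=-r^{-1}\partial_r\mu_\varepsilon\ge0,\qquad \int r^2\gamma_\varepsilon\,dx=2,\qquad|\nabla^k\gamma_\varepsilon|\le C_k\varepsilon^{-5-k}. \tag{2.4}
$$

We will also use the following criterion for functions on $\mathbb R^3$ that are smooth off the origin:
$$
|\nabla^kh(x)|\le C|x|^{-1-k}\ \ (0\le k\le3)\quad\Longrightarrow\quad h\in\mathcal{PM}^2. \tag{2.5}
$$
Indeed, a smooth dyadic piece $h_j$ supported in $|x|\sim2^j$ satisfies $|\hat h_j(\xi)|\le C4^j\min\{1,(2^j|\xi|)^{-3}\}$. These bounds sum to at most $C|\xi|^{-2}$.

## 3. The scale-invariant estimate

Let $\phi$ be admissible. For $a\in\mathbb R$ put $A=(0,a)\in\mathbb R^5$ and $w(X)=|X-A|^{-3}$. Define $\phi^*=G*|\eta|$, $\phi^-=G*\eta_-$, and
$$
q_a=\int_{\mathbb R^5}\eta\,\big(2\phi+(X-A)\cdot\nabla\phi\big)\,w\,dX,\qquad E_a=\int_{\mathbb R^5}|\eta|\,\phi^*\,w\,dX .
$$
Both converge absolutely, also when written as double integrals. Indeed, $\phi^*$ is bounded and $\int|\eta|w\,dX=8\pi^2\phi^*(A)$. Moreover $|\nabla G|*|\eta|\in L^{10/3}\cap L^\infty$ by the Hardy–Littlewood–Sobolev inequality, and $|X-A|^{-2}\in L^5$ near infinity.

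The number $q_a/4\pi^2$ is the quadratic part of the Bernoulli function $\frac12|U|^2+p$ at $ae_3$. The next lemma is therefore Bernoulli's law along the axis, although we will not need this interpretation.

Our test function is
$$
\Psi_a=1-\frac{z-a}{|X-A|}\in[0,2].
$$
Since $1-(1+s)^{-1/2}\le s/2$ for $s\geq0$, it satisfies
$$
\big|\Psi_a-2\cdot\mathbf 1_{\{z<a\}}\big|\le\frac{r^2}{2(z-a)^2}. \tag{3.1}
$$

**Lemma 1 (axis identity).** *Let $\phi$ be admissible and solve (2.2) with $g\in C_c^\infty$. Assume one of the following:*

1. *$\kappa=0$, $U\in L^6(\mathbb R^3)$, $\eta\in L^2(\mathbb R^3)$, and $\eta\ge0$ near infinity. Put $c_0=0$.*
2. *$\kappa=1$, and at infinity $U=O(|x|^{-1})$ and $\eta=\eta_0+o(|x|^{-3})$, where $\eta_0$ is continuous off the origin and homogeneous of degree $-3$. Put $c_0=\frac12\int_{S^2}\eta_0\Psi_0$.*

*Then, for every $a\in\mathbb R$,*
$$
\frac{q_a}\pi+8\pi\int_{-\infty}^a\eta(0,z)\,dz=\int g\Psi_a\,dx+4\pi\kappa a\,\phi(A)+c_0. \tag{3.2}
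$$

*Proof.* Away from $A$ we have $\partial_r\Psi_a=r(z-a)w$ and $\partial_z\Psi_a=-r^2w$. Direct computation gives
$$
\Delta_*\Psi_a=0,\qquad U\cdot\nabla\Psi_a=-r^2w\big(2\phi+(X-A)\cdot\nabla\phi\big),\qquad x\cdot\nabla\Psi_a=-ar^2w .
$$
Use (2.3) with $\beta(s)=s$ and $h=\Psi_a\chi_L$. This is legitimate, because cutting off $h$ in a ball of radius $\delta$ about $ae_3$ produces errors $O(\delta)$.

Let $L\to\infty$. Since $dX=\pi r^2dx$, the terms in which $\chi_L$ is not differentiated give (3.2) without $c_0$. In case 1 the axis integral converges by monotone convergence.

Among the remaining terms, $-\frac\kappa2\int\eta\Psi_a\,x\cdot\nabla\chi_L\,dx$ tends to $c_0$. The others are bounded by
$$C\int_{L<|x|<2L}|\eta|\,(L^{-2}+L^{-1}|U|)\,dx .$$
In case 1 this is at most $C\|\eta\|_{L^2(|x|>L)}(L^{-1/2}+\|U\|_6)$, which tends to zero. In case 2 it is $O(L^{-2})$. ∎

**Lemma 2 (positivity).** *Every admissible $\phi$ satisfies, with an absolute constant $C$,*
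$$
\tfrac12E_a-C\min\big\{\|\phi^-\|_\infty\,\phi^*(A),\ \|\phi^*\|_\infty\,\phi^-(A)\big\}\ \le\ q_a\ \le\ 5E_a, \tag{3.3}
$$
$$
\phi^*(A)^2+\int_{\mathbb R^5}|\nabla\phi|^2w\,dX\le CE_a. \tag{3.4}
$$

*Proof.* Translate so that $A=0$. Write $s=|X|$, $s'=|X'|$, $d=|X-X'|$, $w'=w(X')$, and abbreviate $G(X-X')$ to $G$. From $2X\cdot(X-X')=d^2+s^2-s'^2$ we get
$$
2G+X\cdot\nabla_XG=G\Big(\frac12-\frac32\,\frac{s^2-s'^2}{d^2}\Big).
$$
Symmetrizing in $X$ and $X'$ gives $q_a=\iint K\,\eta(X)\eta(X')\,dX\,dX'$, where
$$
K=G\left[\frac{w+w'}4+\frac34\,\frac{(s^2-s'^2)(s'^{-3}-s^{-3})}{d^2}\right].
$$
The second summand is nonnegative. Since $d\ge|s-s'|$,
$$
\frac{(s^2-s'^2)(s'^{-3}-s^{-3})}{d^2}\le\frac{(s+s')(s^2+ss'+s'^2)}{s^3s'^3}\le3(w+w').
$$
Therefore
$$
\tfrac14G\,(w+w')\le K\le\tfrac52G\,(w+w').
$$

For nonnegative $h_1,h_2$ define the symmetric form
$$B(h_1,h_2)=\iint G\,(w+w')\,h_1(X)h_2(X')\,dX\,dX'.$$
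Then $B(|\eta|,|\eta|)=2E_a$. Writing $\eta=|\eta|-2\eta_-$, we obtain
$$\tfrac12E_a-10B(|\eta|,\eta_-)\le q_a\le5E_a.$$
Either $s\ge s'/2$ or $d\ge s'/2$, so $G(X-X')\,w\le8w'\big(G(X-X')+G(X)\big)$. It follows that
$$B(h_1,h_2)\le C\|G*h_1\|_\infty\,(G*h_2)(0).$$
Together with the symmetry of $B$, this proves (3.3).

Next, $d^3\le4(s^3+s'^3)$ gives $ww'\le CG\,(w+w')$. Hence $\phi^*(0)^2\le CE_a$.

Finally, $-\Delta_5(\phi^2)=2\phi\eta-2|\nabla\phi|^2$ lies in $L^2\cap L^\infty(\mathbb R^5)$, so $\phi^2$ is admissible. Thus
$$0\le\phi(0)^2=2\int G(X)\big(\phi\eta-|\nabla\phi|^2\big)\,dX,$$
which gives $\int|\nabla\phi|^2w\,dX\le E_a$. ∎

The next lemma turns a bound on $E_a$, however large, into pointwise bounds.

**Lemma 3 (regularity).** *Let $\phi$ be admissible and solve (2.2). Let $D\subset\mathbb R^5$ be bounded, open and invariant, and let $D'\subset D$ be compact. Let $P$ be a point of the axis and $R>0$. If $\kappa\ne0$, assume $P=0$ and $R\le1$. Suppose that, for some $a$,*
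$$
|A-P|\le \Lambda R,\qquad E_a\le \Lambda R^{-2},\qquad|\nabla^jg|\le \Lambda_jR^{-5-j}\ \text{ on }P+RD\quad(j\geq0).
$$
*Then $|\nabla^k\phi|\le C_kR^{-1-k}$ on $P+RD'$. The constants $C_k$ depend only on $k,D,D',\Lambda$ and the $\Lambda_j$.*

*Proof.* Replace $\phi$ by $R\phi(P+R\,\cdot)$. This multiplies $E_a$ and $\kappa$ by $R^2$, and $g$ by $R^5$. So we may assume $P=0$ and $R=1$.

Let $B$ be a ball centred at $A$, of controlled radius, that contains the unit neighbourhood of $D$. By (3.4), $\eta$ is bounded in $L^1(B)$ and $\nabla\phi$ is bounded in $L^2(B)$. Since $\phi^*$ is superharmonic, the mean of $|\phi|$ over $B$ is at most $\phi^*(A)$. By Poincaré's inequality, $\phi$ is bounded in $H^1(B)$.

Hardy's inequality in $y\in\mathbb R^4$, applied after a cutoff, gives
$$
\int_D|U|^2dx\le C\int_D\big(r^{-2}\phi^2+|\nabla\phi|^2\big)\,dX\le C .
$$
Hölder's inequality gives
$$
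\int_D|\eta|^{1/3}dx\le\Big(\int_D|\eta|r^2dx\Big)^{1/3}\Big(\int_Dr^{-1}dx\Big)^{2/3}\le C.
$$

Let $0\le\theta\le1$ be a smooth invariant cutoff supported in $D$. Note that $r^{-1}\partial_r\theta$ is bounded. Use (2.3) with $\beta(s)=s^2/2$ and $h=\theta^{68}$, and drop the nonnegative axis term. For $Y=\|\nabla(\theta^{34}\eta)\|_2$ we obtain
$$
Y^2\le C+C\int(1+|U|)\,\theta^{66}\eta^2\,dx\le C+C\|\theta^{33}\eta\|_4^2 .
$$
Since $\frac14=\frac{33}{34}\cdot\frac16+\frac1{34}\cdot3$, the Hölder and Sobolev inequalities give
$$
\|\theta^{33}\eta\|_4\le\|\theta^{34}\eta\|_6^{33/34}\Big(\int_D|\eta|^{1/3}dx\Big)^{3/34}\le CY^{33/34}.
$$
Hence $Y\le C$.

Thus $\eta$ and $\operatorname{curl}U$ are bounded in $L^6_{\rm loc}(D,dx)$. The local div–curl estimate bounds $U$ in $W^{1,6}_{\rm loc}\subset L^\infty_{\rm loc}$. Now (2.2) has locally bounded coefficients in $\mathbb R^5$, so $\eta$ is bounded in $W^{2,6}_{\rm loc}\subset C^{1,1/6}_{\rm loc}$. Schauder estimates, applied alternately to $-\Delta_5\phi=\eta$ and to (2.2), bound all higher derivatives. ∎

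We mostly use two cases of Lemma 3:

- the *annulus*: $D=\{\frac12<|X|<3\}$ and $D'=\{1\le|X|\le2\}$;
- the *ball*: $D=B_3$ and $D'=\overline{B_2}$.

## 4. Proof of Theorem 1

In this section $\kappa=1$. After a reflection in the plane $z=0$, we may assume $b\ge0$.

The flux of $u_0$ through $\partial B_R$ is both constant and proportional to $R$, so it vanishes. Thus $u_0=\mathbf u[\phi_0]$, where $\phi_0$ is homogeneous of degree $-1$ and smooth off the origin. Put
$$\eta_0=-\Delta_5\phi_0,\qquad \phi_1=e^{\Delta_5}\phi_0,\qquad\eta_1=-\Delta_5\phi_1 .$$
Standard heat kernel estimates give
$$
|\nabla^k\phi_1|\le C_k\langle X\rangle^{-1-k},\qquad|\nabla^k(\phi_1-\phi_0)|\le C_k|X|^{-3-k}\quad(|X|\ge1). \tag{4.1}
$$
By self-similarity, $\mathcal L\eta_1=0$, where $\mathcal L=-\Delta_5-\frac12X\cdot\nabla-\frac32$.

Write $\operatorname{curl}f=g_fx^\perp$. The regularized force $b\mu_\varepsilon e_3+f$ corresponds to $g_\varepsilon=b\gamma_\varepsilon+g_f$.

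### 4.1. The fixed point problem

For $3<\alpha<5$, let $Y_\alpha$ be the Banach space of invariant $C^1$ functions with finite norm $\sup\langle X\rangle^\alpha(|\zeta|+|\nabla\zeta|)$. For $\zeta$ in its unit ball,
$$
|G*\zeta|\le C\langle X\rangle^{2-\alpha},\qquad|\nabla (G*\zeta)|+|\nabla^2(G*\zeta)|\le C\langle X\rangle^{1-\alpha}. \tag{4.2}
$$

Duhamel's formula gives a right inverse of $\mathcal L$:
$$
\mathcal Kh=\int_0^1e^{(1-s)\Delta_5}\big[s^{-5/2}h(\cdot/\sqrt s)\big]\,ds .
$$
If $h$ is invariant and continuous with $|h|\le\langle X\rangle^{-\alpha}$, then $\|\mathcal Kh\|_{Y_\alpha}\le C$. To see this, split the integral at $s=\frac12$.

- For $s\le\frac12$, the bracket is at most $s^{(\alpha-5)/2}|X|^{-\alpha}$. This is integrable in $s$ because $\alpha>3$, and locally integrable in $X$ because $\alpha<5$.
- For $s\ge\frac12$, the bracket is at most $C\langle X\rangle^{-\alpha}$. A derivative costs the integrable factor $(1-s)^{-1/2}$.

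For $\sigma\in[0,1]$ and $\zeta\in Y_{9/2}$, set
$$
\phi=\sigma\phi_1+G*\zeta,\qquad\eta=\sigma\eta_1+\zeta,\qquad T_\sigma\zeta=\mathcal K\big(\sigma g_\varepsilon-\mathbf u[\phi]\cdot\nabla\eta\big).
$$
By (4.1) and (4.2), the argument of $\mathcal K$ is $O(\langle X\rangle^{-5})$. So $T$ maps bounded sets to sets that are bounded in $Y_{19/4}$ and, by elliptic regularity, in $C^{1,1/2}_{\rm loc}$. Hence $T:[0,1]\times Y_{9/2}\to Y_{9/2}$ is compact. It is continuous because it is a bounded quadratic expression in $(\sigma,\zeta)$.

A fixed point of $T_\sigma$ is smooth and lies in $Y_{19/4}$. Its potential $\phi$ is admissible, solves (2.2) with $g=\sigma g_\varepsilon$, and falls under case 2 of Lemma 1.

**Proposition 4.** *There are $\varepsilon_0,\rho_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$ and $\sigma\in[0,1]$, every fixed point of $T_\sigma$ satisfies*
$$
|\nabla^k\phi|\le C_k(|X|+\varepsilon)^{-1-k}\ \ (|X|\le2\rho_0),\qquad|\zeta|+|\nabla\zeta|\le C|X|^{-9/2}\ \ (|X|\ge\rho_0).
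$$
*The constants do not depend on $\varepsilon$, $\sigma$ or the fixed point.*

### 4.2. Proof of Proposition 4

All estimates below are uniform when $(b,f,\phi_0)$ is multiplied by $\sigma\in[0,1]$, so we omit $\sigma$. Put
$$
M=\|r\eta_-\|_2<\infty,\qquad\rho=\frac1{1+M}.
$$
We will control the flow below scale $\rho$ by Section 3 and above scale $\rho$ by energy. Comparing the two will bound $M$.

Integration by parts in $(x_1,x_2)$ gives the inequality
$$
\|k\|_2^2=-\int k\,r\partial_rk\,dx\le\|rk\|_2\|\nabla k\|_2 . \tag{4.3}
$$

**Step 1: the negative part of $\eta$.** Use (2.3) with $\beta(s)=s_-^2/2$ and $h=\chi_L$, and let $L\to\infty$. Since $b\gamma_\varepsilon\beta'(\eta)\le0$, the singular force can be dropped:
$$\|\nabla\eta_-\|_2^2\le\tfrac34\|\eta_-\|_2^2+C\|\eta_-\|_2 .$$
Combined with (4.3), this gives
$$
\|\eta_-\|_{H^1(\mathbb R^3)}\le C(1+M). \tag{4.4}
$$

A sphere $\{|y|=r\}$ meets a unit ball of $\mathbb R^4$ in a set of three-dimensional measure at most $C\min(r^3,1)\le Cr$. So the $L^6$ norm of $\eta_-$ on any unit ball of $\mathbb R^5$ is at most $C\|\eta_-\|_6$. Also $\|\eta_-\|_{L^2(\mathbb R^5)}=\sqrt\pi M$. Since $G\in L^{6/5}(B_1)\cap L^2(B_1^c)$, we get
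$$
\|\phi^-\|_\infty\le C(1+M). \tag{4.5}
$$

Next use (2.3) with $h=\chi_L$ and $\beta(s)=\frac12(\sqrt{s^2+\delta^2}-s)$. Here $\beta''\ge0$, $-1\le\beta'\le0$ and $s\beta'-\beta\le0$. Letting $\delta\to0$ and then $L\to\infty$ gives
$$
4\pi\int_{\mathbb R}\eta_-(0,z)\,dz\le C\sup_{S^2}|\eta_0|+\|g_f\|_1\le C. \tag{4.6}
$$

**Step 2: scales below $\rho$.** Let $2\varepsilon\le R\le\rho$ and $a=-R$. By (2.4) and (3.1),
$$\int g_\varepsilon\Psi_a\,dx\le4bR^{-2}+C.$$
Moreover $a\phi(A)\le\|\phi^-\|_\infty$ and $1+M\le R^{-1}$. So (3.2), (4.5) and (4.6) give $q_a\le CR^{-2}$. By Lemma 2 and (4.5),
$$E_a\le CR^{-2}+CR^{-1}E_a^{1/2},\qquad\text{hence}\qquad E_a\le CR^{-2}.$$
Apply Lemma 3 in the annulus for each such $R$, and in the ball for $R=2\varepsilon$. We conclude that, if $\rho\ge2\varepsilon$, then
$$
|\nabla^k\phi|\le C_k(|X|+\varepsilon)^{-1-k}\quad\text{for }|X|\le2\rho. \tag{4.7}
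$$
The constants do not depend on $M$.

**Step 3: energy above scale $\rho$.** Let $W=\mathbf u[(1-\chi_{L_0})\phi_0]$, with $L_0\ge2$ fixed so large that $|\nabla W|\le\frac18$. Outside $B_{2L_0}$ we have $W=u_0$, so $W+x\cdot\nabla W=0$ there. Hence
$$\|\mathcal N(W)\|_2+\|\nabla W\|_2+\|W\|_6\le C.$$
Define
$$
v=\begin{cases}\mathbf u[(1-\chi_\rho)\phi]-W&\text{if }\rho\ge2\varepsilon,\\ U-W&\text{if }\rho<2\varepsilon.\end{cases}
$$

By (4.1) and (4.2), both $v$ and $\nabla v$ are $O(|x|^{-5/2})$ at infinity. Using $-\Delta U=\operatorname{curl}(\eta x^\perp)$, we also have $\mathcal N(U)=O(|x|^{-3/2})$. These bounds are not yet uniform and serve only to justify integration by parts.

The field $\mathcal N(U)-b\mu_\varepsilon e_3-f$ is curl-free, so it is orthogonal to curls of compactly supported fields. Cutting off the potential of $v$ at infinity and using dominated convergence gives
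$$
\int\mathcal N(U)\cdot v\,dx=\int(b\mu_\varepsilon e_3+f)\cdot v\,dx. \tag{4.8}
$$
Integration by parts also gives
$$
\begin{aligned}
\int\mathcal N(W+v)\cdot v\,dx&=\|\nabla v\|_2^2+\tfrac14\|v\|_2^2+\int\big(v\cdot\nabla W+\mathcal N(W)\big)\cdot v\,dx\\
&\ge\|\nabla v\|_2^2+\tfrac18\|v\|_2^2-C\|v\|_2 .
\end{aligned}\tag{4.9}
$$

*Suppose $\rho<2\varepsilon$.* Then $W+v=U$, and $\|\mu_\varepsilon\|_{6/5}=C\varepsilon^{-1/2}\le C\rho^{-1/2}$. So the right side of (4.8) is at most $C\rho^{-1/2}\|v\|_{H^1}$.

*Suppose $\rho\ge2\varepsilon$.* Then $v$ vanishes on $B_\rho$, which contains the support of $\mu_\varepsilon$. So the right side of (4.8) is at most $C\|v\|_2$. The left sides of (4.8) and (4.9) differ by an integral over $\{\rho<|x|<2\rho\}$. By (4.7), that integral is $O(\rho^{-3}\cdot\rho^{-1}\cdot\rho^3)=O(\rho^{-1})$.

In both cases $\|v\|_{H^1}^2\le C/\rho$. Outside $B_{2\rho}$ we have $r|\eta|=|\operatorname{curl}(W+v)|$. Using (4.4) inside $B_{2\rho}$, we find
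$$
M\le C\rho^{-1/2}+2\rho\|\eta_-\|_2\le C(1+M)^{1/2}.
$$
Therefore $M\le C$, which means $\rho\ge\rho_0$ for a uniform $\rho_0>0$.

Take $\varepsilon_0=\rho_0/2$. Then (4.7) always applies, which proves the first assertion. We also have
$$
\|U\|_{L^6(|x|>\rho)}+\|r\eta\|_{L^2(|x|>\rho)}\le C. \tag{4.10}
$$

**Step 4: large distances.** Put $k=(1-\chi_\rho)\eta$. Use (2.3) with $\beta(s)=s^2/2$ and $h=(1-\chi_\rho)^2\chi_L$, and let $L\to\infty$. By (4.7), this gives $\|\nabla k\|_2^2\le C\|k\|_2^2+C$. Then (4.3) and (4.10) give $\|k\|_{H^1}\le C$.

Consider a ball of radius $\rho_0$ centred at a point $x$ with $|x|\ge2\rho$. On it, $\|U\|_{L^6}\le C$ and $\|\operatorname{curl}U\|_{L^6}\le C\langle x\rangle$. On the concentric ball of half the radius, apply the div–curl estimate and the inequality $\|U\|_{L^\infty}\le C\|U\|_{L^6}^{1/2}\|U\|_{W^{1,6}}^{1/2}$. This gives
$$|U(x)|\le C\langle x\rangle^{1/2}\qquad(|x|\ge2\rho).$$
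Interior $W^{2,6}$ estimates for (2.2), together with (4.7), now bound $\eta$ uniformly in $C^1$ on compact subsets of $\mathbb R^5\setminus\{0\}$.

Outside the support of $g_\varepsilon$,
$$
\mathcal A\zeta=-U\cdot\nabla\eta_1=O(|X|^{-7/2}). \tag{4.11}
$$
For $\alpha\in\{\frac72,\frac92\}$ and a uniform large $R_1$,
$$
\mathcal A|X|^{-\alpha}=\Big(\frac{\alpha-3}2+O(|X|^{-1/2})\Big)|X|^{-\alpha}\ge\frac18|X|^{-\alpha}\qquad(|X|\ge R_1).
$$
Since $\zeta\in Y_{19/4}$, the function $|X|^\alpha\zeta$ tends to zero at infinity. Suppose $\pm|X|^\alpha\zeta$ attains a positive maximum $m$ at an interior point of $\{|X|\geq R_1\}$. Then $\pm\zeta-m|X|^{-\alpha}$ has a maximum equal to zero there, so $\pm\mathcal A\zeta\ge\frac m8|X|^{-\alpha}$ at that point. Consequently
$$
\sup_{|X|\ge R_1}|X|^\alpha|\zeta|\le C+8\sup_{|X|\ge R_1}|X|^\alpha|\mathcal A\zeta|. \tag{4.12}
$$

Take $\alpha=\frac72$ first. With the local bounds, this gives $|\eta|\le C|X|^{-3}$ on all of $\mathbb R^5$. Since $\phi=G*\eta$, it follows that
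$$
|\phi|+|X||\nabla\phi|+|U|\le C|X|^{-1}. \tag{4.13}
$$
The right side of (4.11) is therefore $O(|X|^{-5})$. Now (4.12) with $\alpha=\frac92$ gives $|\zeta|\le C|X|^{-9/2}$.

Finally, let $|X_0|$ be large. On $B_1(X_0)\times[\frac12,1]$, the function $t^{-3/2}\zeta(X/\sqrt t)$ solves a heat equation with bounded drift and right side $O(|X_0|^{-5})$. Interior parabolic estimates give $|\nabla\zeta(X_0)|\le C|X_0|^{-9/2}$. This proves Proposition 4. ∎

### 4.3. Existence and passage to the limit

**Existence for fixed $\varepsilon$.** Fix $\varepsilon\le\varepsilon_0$. By Proposition 4, the fixed points of all the maps $T_\sigma$ lie in one bounded subset of $Y_{9/2}$.

For $\sigma=0$, formulas (4.8) and (4.9) with $W=0$ and $v=U$ give $\|\nabla U\|_2^2+\frac14\|U\|_2^2=0$. So $0$ is the only fixed point of $T_0$. Its index is $1$, because $\|T_0\zeta\|\le C\|\zeta\|^2$. By homotopy invariance of the Leray–Schauder degree, $T_1$ has a fixed point. Let $\phi_\varepsilon$ be its potential.

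**The limit $\varepsilon\to0$.** By Proposition 4, (4.13) and elliptic regularity, a subsequence of $\phi_\varepsilon$ converges in $C^\infty_{\rm loc}(\mathbb R^5\setminus\{0\})$ to some $\phi$. By (4.13), the velocities converge to $U=\mathbf u[\phi]$ in $L^2_{\rm loc}(\mathbb R^3)$. Hence
$$
\operatorname{div}U=0,\qquad\operatorname{curl}\big(\mathcal N(U)-b\delta_0e_3-f\big)=0\quad\text{in }\mathcal S'(\mathbb R^3). \tag{4.14}
$$

Before the limit, $|\zeta|\le C|X|^{-9/2}$ on all of $\mathbb R^5$. Convolving with $G$ and $\nabla G$ and passing to the limit gives
$$|\phi-\phi_1|+|X||\nabla(\phi-\phi_1)|\le C|X|^{-5/2}.$$
Together with (4.1) and (4.13), this proves (1.2).

**Membership in $\mathcal X$.** Write $U=U^1+U^2$, where
$$U^1=\mathbf u[\chi\phi+(1-\chi)\phi_1],\qquad U^2=\mathbf u[(1-\chi)(\phi-\phi_1)].$$
By (2.5), $U^1\in\mathcal{PM}^2$. The field $U^2$ is smooth and lies in $L^2$. At infinity, $-\Delta U^2=\operatorname{curl}(\zeta x^\perp)=O(|x|^{-7/2})$. So $\Delta U^2\in L^1(\mathbb R^3)$, and $U^2\in\mathcal{PM}^2$.

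The $\mathcal{PM}^2$ norm of $u(t)=t^{-1/2}U(\cdot/\sqrt t)$ is independent of $t$, and $u_0\in\mathcal{PM}^2$ by (2.5). Since $U-u_0\in L^2$, the map $t\mapsto u(t)-u_0$ is continuous from $[0,\infty)$ to $L^2$ and vanishes at $t=0$. Thus $u\in\mathcal X$.

**The integral equation.** On $\{\xi\ne0\}$, equation (4.14) reads
$$
|\xi|^2\hat U+\hat U+\tfrac12\xi\cdot\nabla\hat U=H,\qquad H=\widehat{\mathbb P}\big[\hat F(\cdot,1)-i\xi\cdot\widehat{U\otimes U}\,\big].
$$
The function $H$ is bounded, because the convolution of $|\xi|^{-2}$ with itself in $\mathbb R^3$ is $C|\xi|^{-1}$. So $\hat u(\xi,t)=t\hat U(\sqrt t\,\xi)$ satisfies $\partial_t\hat u+|\xi|^2\hat u=H(\sqrt t\,\xi)$. Integrating from $t=0$ gives (1.1).

**The singularity.** Suppose $|x||U(x)|\to0$ as $x\to0$. By (4.14), we may test $\mathcal N(U)-b\delta_0e_3-f$ against $\mathbf u[\chi_R/2]$, which equals $e_3$ near the origin. The $k$-th derivatives of this field are $O(R^{-k})$. So all terms containing $U$ or $f$ tend to zero as $R\to0$, and we get $b=0$.

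This completes the proof of Theorem 1. ∎

## 5. Stationary solutions

In this section $\kappa=0$. We use two classical facts [G, Chapter X].

- A smooth solution near infinity with $U\in L^6$, $\nabla U\in L^2$ and compactly supported force satisfies $\nabla^kU\to0$ at infinity, for all $k\geq0$.
- For a force in $C_c^\infty(\mathbb R^3)$, Leray's construction gives such a solution on all of $\mathbb R^3$.

Swirl-free fields are exactly those equivariant under all orthogonal maps fixing $e_3$. If the force is swirl-free, the Galerkin construction can be carried out in this subspace, and it gives a swirl-free solution.

For these solutions, $\Omega=\operatorname{curl}U$ satisfies $-\Delta\Omega=\operatorname{curl}(U\times\Omega)$ near infinity, with $\Omega$ and $U\times\Omega$ in $L^2$. Hence $\nabla\Omega\in L^2$ there. In the swirl-free case $|\eta|\le|\nabla\Omega|$ and $r|\eta|=|\Omega|$.

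Now suppose $\phi$ is smooth on $\mathbb R^5$ and $\mathbf u[\phi]$ agrees with such a solution near infinity. The preceding remarks and (2.1) show that
$$
\phi\text{ is admissible},\qquad\eta\in L^2(\mathbb R^3),\qquad\eta\to0\text{ at infinity}. \tag{5.1}
$$

### Proof of Theorem 3

After a reflection in the plane $z=0$, we may assume $\eta\ge0$ near infinity. Replace the potential $\phi$ by $(1-\chi_2)\phi$. The new potential is smooth on $\mathbb R^5$, satisfies (5.1), and solves (2.2) with some $g\in C_c^\infty$.

Let $a=-R$ with $R$ large. The axis integral in (3.2) is nonnegative, so (3.1) gives $q_a\le CR^{-2}$. Since $\eta_-$ has compact support, $\phi^-(A)\le CR^{-3}$. By (3.3), $E_a\le CR^{-2}$. Lemma 3 in the annulus now gives $|\nabla^k\phi|\le C_k|X|^{-1-k}$ for large $|X|$, and the theorem follows. ∎

### Proof of Theorem 2

Put $P_j=(0,z_j)$. Fix $d\in(0,1]$ such that distinct points $P_j$ are more than $4d$ apart. For $\varepsilon\le d/8$, take a swirl-free Leray solution with force $\sum_jb_j\mu_\varepsilon(\cdot-z_je_3)e_3+f$. It solves (2.2) with
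$$g=\sum_jb_j\gamma_\varepsilon(\cdot-P_j)+g_f\ge0.$$
By (5.1) and the maximum principle in $\mathbb R^5$, we have $\eta\ge0$. So Lemma 1 applies, $\phi^*=\phi$, and $\frac12E_a\le q_a\le5E_a$. All constants below are independent of $\varepsilon$.

**Away from the point forces.** Choose $R_0$ so that $B_{R_0/2}$ contains the support of $g_f$ and all the balls $B_{4d}(P_j)$. By (2.4), (3.1) and (3.2),
$$E_{-R}\le CR^{-2}\qquad(R\ge R_0).$$
Lemma 3 in the annulus gives $|\nabla^k\phi|\le C_k|X|^{-1-k}$ for $|X|\ge R_0$.

Apply Lemma 3 again with $P=0$, $R=1$, $a=-R_0$ and $D=B_{2R_0}\setminus\bigcup_j\overline{B_{d/4}(P_j)}$. This bounds all derivatives of $\phi$ on $\overline{B_{R_0}}\setminus\bigcup_jB_{d/2}(P_j)$.

**Near $P_j$.** Let $a_j=z_j-d$ and $A_j=(0,a_j)$. On $B_{d/2}(A_j)$, the product $\eta\phi$ is bounded by the previous step. Outside that ball, $|X-A_j|^{-3}\le C|X-(0,-R_0)|^{-3}$. Hence
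$$E_{a_j}\le C+CE_{-R_0}\le C.$$

Let $2\varepsilon\le R\le d$ and $a=z_j-R$, so that $a\ge a_j$. Subtract the identities (3.2) at $a$ and at $a_j$, and use $\eta\ge0$:
$$
q_a\le q_{a_j}+\pi\int g\,(\Psi_a-\Psi_{a_j})\,dx .
$$
On the support of each $\gamma_\varepsilon(\cdot-P_i)$, the indicators $\mathbf 1_{\{z<a\}}$ and $\mathbf 1_{\{z<a_j\}}$ agree, and both $|z-a|$ and $|z-a_j|$ are at least $R/2$. By (2.4) and (3.1), the integral is at most $CR^{-2}$. Thus $E_a\le CR^{-2}$.

Apply Lemma 3 at $P_j$, in the annulus for each such $R$ and in the ball for $R=2\varepsilon$. This gives
$$|\nabla^k\phi|\le C_k(|X-P_j|+\varepsilon)^{-1-k}\qquad(|X-P_j|\le2d).$$

**The limit.** Since $r\le\operatorname{dist}(x,S)$, the velocities satisfy the bounds of Theorem 2 uniformly in $\varepsilon$. A subsequence converges smoothly off $S$ and, by dominated convergence, in $L^2_{\rm loc}(\mathbb R^3)$. The limit satisfies the same bounds and solves the equations with the stated force in distributions. It belongs to $\mathcal{PM}^2$ by (2.5), translation invariance and a finite partition of unity. ∎
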